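\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Strictly monotonic multidimensional sequences with arbitrary lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a length $\ell_d\ge1$ for each direction $d$, and let $M$ be the largest size of a subset of $\real^n$ with no strictly monotonic sequence of $\ell_d+1$ points in any direction $d$. Saxton showed that $M$ equals the size $\lambda$ of a product construction when every $\ell_d\ge2$. This hypothesis makes the product $m_I$ of the lengths with support $I$ doubly exponential in $|I|$. We show that $m_I\ge|I|+2$ is enough, that $m_I\ge|I|+1$ is enough for large $|I|$, and that $m_I\ge|I|$ is not.

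With no hypothesis on the lengths we prove that $M\le C^n\lambda$. This is best possible apart from the constant $C$, which tends to $1$ as $\min m_I\to\infty$. Computing $M$ exactly is NP-hard.

As an application, a stable set in a pillage game with $n$ players has size $2^{O(2^n/\sqrt n)}$.
\end{abstract}

\section{Introduction}

There are two main results. Theorem \ref{thm_exact} extends Saxton's exact bound for sets without long strictly monotonic sequences to a nearly optimal range of lengths, and Theorem \ref{thm_general} gives a bound for all lengths. The constructions are in Section \ref{sec_lower}, the upper bounds are proved in Section \ref{sec_upper}, and Section \ref{sec_pillage} treats pillage games. First we recall the problem.

\subsection{Strict monotonicity in sets}

For $d\in\{-1,0,1\}^n$, let $N(d)\subset[n]$ be the support of $d$. For $x,y\in\real^n$, let $\Delta(x,y)=\{i:x_i\ne y_i\}$.

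\begin{definition}
A sequence $(x^j)$ in $\real^n$ is \emph{strictly monotonic in direction $d$} if $\sgn(x^k-x^j)=d$, coordinatewise, whenever $j<k$.
\end{definition}

Inside a set, the directions $d$ and $-d$ are equivalent. Let $D_n$ consist of the non-zero directions whose first non-zero coordinate is $1$. Fix positive integers $(\ell_d)_{d\in D_n}$ and put $\ell_{-d}=\ell_d$. A set is \emph{good} if, for every $d\in D_n$, no $\ell_d+1$ of its points form a strictly monotonic sequence in direction $d$. Let $M$ be the largest size of a good set. Put $\lambda_\emptyset=1$ and, for non-empty $I\subset[n]$,
\begin{equation}\label{eq_lambda}
m_I=\prod_{d\in D_n:\,N(d)=I}\ell_d,\qquad
\lambda_I=m_I\max_{i\in I}\lambda_{I\setminus\{i\}}.
\end{equation}
A product construction shows that $M\ge\lambda_{[n]}$. Saxton proved the following analogue of the Erd\H{o}s--Szekeres theorem \cite{ES}.

\begin{theorem}[{\cite[Theorem 6]{Saxton}}]\label{thm_saxton}
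If $\ell_d\ge2$ for all $d\in D_n$, then $M=\lambda_{[n]}$.
\end{theorem}

He also gave an example in $\real^3$ with $\lambda_{[3]}=2$ and $M\ge3$, so some hypothesis is needed. His hypothesis excludes every problem in which a direction is forbidden outright, as happens for points in a simplex.

\subsection{The range of the exact bound}

Under the hypothesis of Theorem \ref{thm_saxton} we have $m_I\ge2^{2^{|I|-1}}$. A linear lower bound on $m_I$ turns out to suffice.

\begin{theorem}\label{thm_exact}
(Exact bound.) There is an absolute constant $k_0$ with the following property. Put $\phi(k)=k+2$ for $2\le k<k_0$ and $\phi(k)=k+1$ for $k\ge k_0$. If
\begin{equation}\label{eq_hyp}
m_I\ge\phi(|I|)\quad\text{whenever }2\le|I|<n,
\end{equation}
then $M=\lambda_{[n]}$.
\end{theorem}

This contains Theorem \ref{thm_saxton}. It allows all but $\lceil\log_2(|I|+2)\rceil$ of the $2^{|I|-1}$ directions with support $I$ to be forbidden, or all but one if that one is long enough. The threshold cannot be lowered to $k$ for even one value of $k$, however large the other products are.

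\begin{proposition}\label{prop_threshold}
Let $2\le k<n$, and let $q_1,\ldots,q_n$ be positive integers with $q_k=k$. There are lengths with $m_I=q_{|I|}$ for all non-empty $I$ and $M>\lambda_{[n]}$.
\end{proposition}

Thus $\phi(k)$ is best possible for all $k\ge k_0$. For the finitely many $k<k_0$ it is within one of best possible, and we have not decided whether $k+1$ suffices there.

\subsection{Arbitrary lengths}

One would like a formula for $M$ with no hypothesis at all. Unless $\mathrm P=\mathrm{NP}$, there is none that can be evaluated efficiently.

\begin{proposition}\label{prop_hard}
Computing $M$ from the list of lengths greater than $1$ is NP-hard.
\end{proposition}

We therefore ask how large $M/\lambda_{[n]}$ can be. Raising every length $1$ to $2$ in Theorem \ref{thm_saxton} bounds the ratio by $2^{2^n-1}$. Its true order of growth is singly exponential.

\begin{theorem}\label{thm_general}
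(General bound.)
\begin{enumerate}
\item[(i)] For all lengths, $M\le e^{50n}\lambda_{[n]}$.
\item[(ii)] There is an absolute constant $q_0$ such that, if $m_I\ge q\ge q_0$ for all non-empty $I$, then $M\le\exp(2q^{-1/40}n)\,\lambda_{[n]}$.
\end{enumerate}
\end{theorem}

We have not optimized the constants. An exponential factor is necessary in both parts.

\begin{proposition}\label{prop_exp}
For all $q\ge2$ and $n$ there are lengths with $m_I=q$ for all non-empty $I$ and $M\ge(1+q^{-q})^{\lfloor n/(q+1)\rfloor}\lambda_{[n]}$.
\end{proposition}

Theorem \ref{thm_general} is related to the sunflower problem. The spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and a routine induction give $M\le O(\log n)^n\lambda_{[n]}$. We remove the logarithm by using the order of the reals in an entropy argument. Entropy was applied to sunflowers by Tao \cite{Tao}, and Ge, Wang, Xu and Zhao \cite{GWXZ} used it to obtain an exponential bound for families of bounded VC-dimension.

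An exponential bound for sunflowers has recently been announced \cite{OpenAI}. We have not been able to consult that preprint and do not use it. A good set has no sunflower with more than $m=\max_I m_I$ petals, so such a bound gives $M\le C(m)^n$. This yields (i), with a constant depending on $m$, when the $m_I$ are bounded. It does not directly give (i) in general, since $\lambda_{[n]}$ can be as small as $m$.

\subsection{Strict monotonicity in sequences}

Now fix $\ell_d\ge1$ separately for every $d\in\{-1,0,1\}^n$, including $d=0$. Let $M^*$ be the greatest length of a sequence in $\real^n$ that has no strictly monotonic subsequence of length $\ell_d+1$ in any direction $d$. Let $m_I^*$ be the product of all the $\ell_d$ with $N(d)=I$, and define $\lambda^*_I$ from these by the recursion in (\ref{eq_lambda}), starting at $\lambda_\emptyset^*=\ell_0$. The following extends \cite[Theorem 7]{Saxton}.

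\begin{corollary}\label{cor_seq}
We always have $\lambda^*_{[n]}\le M^*\le e^{50(n+1)}\lambda^*_{[n]}$. If $(m_I^*)$ satisfies (\ref{eq_hyp}), then $M^*=\lambda^*_{[n]}$.
\end{corollary}

\section{Lower bound constructions}\label{sec_lower}

In this section a sequence means a strictly monotonic sequence. A set \emph{varies in $I$} if $\Delta(x,y)\subset I$ for all its points $x,y$.

\subsection{The product construction}

The next lemma is the construction of \cite[Section 2]{Saxton} in the form we need.

\begin{lemma}\label{lem_product}
Let $G$ be a finite good set with $\Delta(x,y)\subsetneq I$ for all $x,y\in G$. Then there is a good set of size $m_I|G|$ that varies in $I$.
\end{lemma}

\begin{proof}
For each $d\in D_n$ with $N(d)=I$ in turn, replace $G$ by the union of the translates $G+jLd$, $0\le j<\ell_d$, where $L$ exceeds every coordinate difference in $G$. Two points have direction $\pm d$ exactly when they lie in different translates. So a sequence in direction $d$ has at most $\ell_d$ terms, and every other sequence stays in one translate.
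\end{proof}

Starting from one point and following a chain that attains the maxima in (\ref{eq_lambda}), we obtain $M\ge\lambda_{[n]}$.

\subsection{Constructions larger than the product}

The next construction is an ordered version of the Hilton--Milner family \cite{HM}.

\begin{lemma}\label{lem_HM}
Let $q_1,\ldots,q_n$ be positive integers, and let $a\ge0$ and $k\ge2$ satisfy $a+k<n$ and $q_{a+k}=k$. Suppose that the lengths supported in $[a]$ have been chosen with $m_I=q_{|I|}$, and that $G$ is a finite good set varying in $[a]$. Then the other lengths supported in $[a+k+1]$ can be chosen, with $m_I=q_{|I|}$, so that some good set varying in $[a+k+1]$ has size
\[ q_{a+k+1}\,(q_{a+1}\cdots q_{a+k}+1)\,|G|. \]
\end{lemma}

\begin{proof}
Let $u$ be the indicator vector of $[a+k]$. Let $z$ have $z_{a+j}=j$ for $j\in[k]$, $z_{a+k+1}=1$, and all other coordinates zero. Put $d^j=\sgn(ju-z)$ for $j\in[k]$, so that $N(d^j)=[a+k+1]\setminus\{a+j\}$. Give $u,d^1,\ldots,d^k$ length $k$. For each remaining new support $I$, give the indicator vector of $I$ length $q_{|I|}$. Give all other new directions length $1$.

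By Lemma \ref{lem_product} there are good sets $G_j$, varying in $[a+k]\setminus\{a+j\}$, of size $q_{a+1}\cdots q_{a+k-1}|G|$. Scale and translate $G$ and the $G_j$ so that they lie in $(-1/2,1/2)^n$ and their constant coordinates are zero. Put
\[ V=(G+z)\cup\bigcup_{j=1}^k(G_j+ju). \]
Points of $G_j+ju$ and $G_{j'}+j'u$ with $j\ne j'$ have direction $\pm u$. Points of $G+z$ and $G_j+ju$ have direction $\pm d^j$. Two points in the same piece differ in fewer than $a+k$ coordinates.

Hence a sequence in direction $u$ has at most $k$ terms, a sequence in direction $d^j$ has at most $2\le k$ terms, and every other sequence stays in one piece. So $V$ is good. No two of its points differ in all of $[a+k+1]$, and one more application of Lemma \ref{lem_product} finishes the proof.
\end{proof}

\begin{proof}[Proof of Propositions \ref{prop_threshold} and \ref{prop_exp}]
Start from a single point. For Proposition \ref{prop_threshold}, apply Lemma \ref{lem_HM} once with $a=0$. For Proposition \ref{prop_exp}, apply it $\lfloor n/(q+1)\rfloor$ times with $k=q$. In both cases choose any remaining lengths to give the required $m_I$, and add the remaining coordinates by Lemma \ref{lem_product}.
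\end{proof}

\subsection{Cliques}

\begin{proof}[Proof of Proposition \ref{prop_hard}]
Take a graph on $[n]$ with at least one edge, and let $e_1,\ldots,e_n$ be the unit vectors. Put $\ell_{e_i-e_j}=2$ for each edge $ij$, and $\ell_d=1$ otherwise. We show that $M$ is the clique number. The unit vectors indexed by a clique form a good set.

Conversely, let $S$ be good with $|S|\ge2$, and translate it so that $0\in S$. The sets $\Delta(0,y)$ with $y\in S\setminus\{0\}$ are edges. They are distinct, since otherwise three points would form a sequence. They pairwise meet, since $|\Delta(y,z)|=2$ for distinct $y,z\in S$. So they form a star or a triangle.

In a triangle, the three non-zero points would be $(a,b,0)$, $(a,0,c)$ and $(0,b,c)$ on its coordinates. We would then need $ab,ac,bc<0$, which is impossible. In a star with edges $\{i,i_y\}$ we have $\Delta(y,z)=\{i_y,i_z\}$. So $i$ and the $i_y$ form a clique of size $|S|$.
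\end{proof}

\section{Proof of the upper bounds}\label{sec_upper}

It is enough to bound finite good sets. We begin with the labelling of Seidenberg \cite{Seidenberg}.

\begin{definition}
Given positive integers $(m_I)$, a finite set $S\subset\real^n$ is \emph{$(m_I)$-colourable} if for each non-empty $I$ there is a map $c_I:S\to[m_I]$ with $c_I(x)\ne c_I(y)$ whenever $\Delta(x,y)=I$.
\end{definition}

A finite good set is $(m_I)$-colourable. Indeed, let $c_I(x)$ list, for each $d\in D_n$ with $N(d)=I$, the length of the longest sequence in direction $d$ that ends at $x$. If $\sgn(y-x)=d$, then the term for $d$ is larger at $y$ than at $x$. Theorem \ref{thm_exact} therefore follows from the next result, in which $\lambda_I$ is still given by the recursion in (\ref{eq_lambda}).

\begin{theorem}\label{thm_colour}
If $(m_I)$ satisfies (\ref{eq_hyp}), then every $(m_I)$-colourable set has at most $\lambda_{[n]}$ points.
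\end{theorem}

We identify a point $x$ with its set of $n$ \emph{entries} $(i,x_i)$. A \emph{flat} is a set $T$ of entries, at most one in each coordinate. We write $F(T)$ for the set of coordinates that $T$ does not use, and $V(T)$ for the set of points of $V$ containing $T$. A family of points or flats is \emph{intersecting} if any two members, possibly equal, share an entry. Note that each colour class of $c_{[n]}$ is intersecting. Throughout we put
\[ \Lambda=\max_{i\in[n]}\lambda_{[n]\setminus\{i\}},\qquad\text{so that }\lambda_{[n]}=m_{[n]}\Lambda. \]

\subsection{Intersecting flats}

As in \cite{Saxton}, we cover an intersecting set by an intersecting family of flats. We count the flats by a branching argument. Such arguments go back to Erd\H{o}s and Lov\'asz \cite{EL}, and weighted forms appear in the work of Frankl and Wang \cite{FW}.

\begin{lemma}\label{lem_flats}
Let $n\ge3$. Put $w(t)=(n-t+2)!/(n+1)!$ for $1\le t<n$, and $w(n)=w(n-1)$. For every finite non-empty intersecting $V\subset\real^n$ there is a family $W$ of non-empty flats such that each point of $V$ contains a member of $W$ and
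\[ \sum_{T\in W}w(|T|)\le1. \]
\end{lemma}

\begin{proof}
We use only the entries that occur in $V$. Extend $V$ to a maximal intersecting family of flats, and let $W$ consist of its inclusion-minimal members. By maximality, a flat that contains no member of $W$ is disjoint from some member of $W$. Let $\tau$ be the smallest size of a member. If $\tau=1$ then $|W|=1$ and we are done, so assume that $\tau\ge2$.

For $0\le j<\tau$, let $s_j$ be the least integer such that every flat of size at most $j$ is disjoint from a member of size at most $s_j$. Put $s_\tau=n+1$. Then $\tau=s_0\le s_1\le\cdots\le s_{\tau-1}\le n$. For $1\le j\le\tau$, some set of at most $j$ entries meets every member of size less than $s_j$. For $j<\tau$ this is the minimality of $s_j$, and for $j=\tau$ a smallest member will do.

Put $\nu(t)=(n-t)!/n!$ and $y_j=\min\{1,s_j/(n-j)\}$. We claim that every non-empty flat $R$ satisfies
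\begin{equation}\label{eq_branch}
\sum_{T\in W:\,T\supset R}\nu(|T|)\le\nu(|R|)\prod_{|R|\le j<\tau}y_j.
\end{equation}
Use downward induction on $|R|$. If $R$ contains a member, then $|R|\ge\tau$ and only $T=R$ can contribute. Otherwise choose a member $Q$ disjoint from $R$, with $|Q|\le s_{|R|}$ if $|R|<\tau$. Every member containing $R$ also contains an entry of $Q$ in a coordinate of $F(R)$. There are at most $\min\{|Q|,n-|R|\}$ such entries. Since $\nu(t+1)=\nu(t)/(n-t)$, the claim follows.

\paragraph{The case $\tau=n$.} By (\ref{eq_branch}), a flat of size $t\ge1$ lies in at most $(n-t)!$ members. Take a member $Q$, an entry $v\in Q$, and a member $Q'$ disjoint from $Q\setminus\{v\}$. Then $Q\cap Q'=\{v\}$. A member not containing $v$ contains an entry of $Q\setminus\{v\}$ and an entry of $Q'\setminus\{v\}$, in different coordinates. Hence
\[ |W|\le(n-1)!+(n-1)(n-2)\cdot(n-2)!=(n-1)\cdot(n-1)!. \]
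The total weight is at most $6(n-1)/(n(n+1))$. This is at most $1$ because $(n-2)(n-3)\ge0$.

\paragraph{The case $\tau<n$.} Put $P=\prod_{j=1}^{\tau-1}y_j$, $f(r)=r(r+1)$ and $r_j=\max\{n+1-s_j,2\}$. By (\ref{eq_branch}), the members of size less than $s_j$ have total $\nu$-weight at most $jP/n$. For $t\ge s_j$ we have $w(t)\le\nu(t)f(r_j)/(n+1)$. Since $r_j$ is non-increasing, summation by parts gives
\[ \sum_{T\in W}w(|T|)\le\frac{P}{n(n+1)}\sum_{j=0}^{\tau-1}f(r_j). \]
We must show that the right hand side is at most $1$.

The indices $j\in[\tau-1]$ with $r_j\ge j+2$ form an initial segment. Write it as $[\rho-2]$, where $\rho\ge2$. Then $r_j\ge\rho$ for $0\le j\le\rho-2$, and $r_j\le\rho$ for larger $j$. Put $a=n+1-\rho$. Since $r_0=n+1-\tau$, we have $\tau\le a$.

For $j\in[\rho-2]$ put $b_j=r_j-\rho$. For these $j$ we have $s_j=n+1-r_j=a-b_j$ and $y_j=s_j/(n-j)$. Therefore
\[ \frac1P\ge\Pi\prod_{j=1}^{\rho-2}\Bigl(1+\frac{b_j}{s_j}\Bigr)\ge\Pi+\sum_{j=1}^{\rho-2}\frac{b_j}{s_j},
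\qquad\text{where }\Pi=\prod_{i=1}^{\rho-2}\frac{a+i}{a}\ge1. \]
Also $f(r_j)-f(\rho)\le2r_jb_j\le n(n+1)b_j/s_j$, because $r_j+s_j=n+1$. So it is enough to prove that
\begin{equation}\label{eq_convex}
f(n+1-\tau)+(\tau-1)f(\rho)\le n(n+1)\,\Pi.
\end{equation}

The left hand side is convex in $\tau$, so we need only check $\tau=1$ and $\tau=a$. The first is clear. Since $n=a+\rho-1$, the second says that
\[ \rho(\rho+1)\le a^{1-\rho}\prod_{i=1}^{\rho}(a+i). \]
Let $E_1$ and $E_2$ be the first two elementary symmetric functions of $1,\ldots,\rho$. The left hand side is $2E_1$, and the right hand side is at least $a+E_1+E_2/a$. It remains to show that $a+E_2/a\ge E_1$. For $\rho=2$ this is $(a-1)(a-2)\ge0$. For $\rho\ge3$ we have $E_1^2=\sum_{i\le\rho}i^3\ge2\sum_{i\le\rho}i^2=2E_1^2-4E_2$, and so $a+E_2/a\ge2\sqrt{E_2}\ge E_1$. This proves (\ref{eq_convex}).
\end{proof}

For large $n$ we can do better with the spread approximation method of Kupavskii and Zakharov \cite{KZ}. A non-empty finite family of sets is \emph{$\kappa$-spread} if each set $Z$ is contained in at most a fraction $\kappa^{-|Z|}$ of its members. We use the following consequence of the spread lemma \cite{ALWZ,Tao}; see \cite[Theorem 4]{KZ}.

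\begin{lemma}\label{lem_spread}
There is an absolute constant $C_0$ such that the following holds. If a family of sets of size at most $n$ is $C_0\log(2n)$-spread, then a uniformly random subset of its ground set contains a member with probability greater than $1/2$.
\end{lemma}

\begin{lemma}\label{lem_large}
Let $n$ be sufficiently large, let $L>0$, and let $V\subset\real^n$ be finite and intersecting. Suppose that $|V(T)|\le L$ when $|T|=1$, that $|V(T)|\le L/n$ when $|T|=2$, and that $|V(T)|\le2(e/n)^{|T|-1}L$ for every non-empty flat $T$. Then $|V|\le L$.
\end{lemma}

\begin{proof}
Suppose that $|V|>L$. Start with $V'=V$. While $|V'|\ge|V|/n$, choose a maximal flat $T$ with $|V'(T)|\ge n^{-|T|/2}|V'|$, call it a \emph{kernel}, and delete $V'(T)$ from $V'$. When this stops, more than $(1-1/n)|V|$ points contain a kernel.

A kernel of size $t\ge1$ satisfies $n^{-1-t/2}\le2(e/n)^{t-1}$, so $t\le4$ for large $n$. By maximality, its link $\{x\setminus T:x\in V'(T)\}$ is $\sqrt n$-spread.

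The kernels form an intersecting family. To see this, suppose that two kernels, possibly equal, are disjoint. From the link of each, remove the sets that meet the other kernel. At most half of the sets are removed, so both families are still $(\sqrt n/2)$-spread. Split the entries into two parts at random. By Lemma \ref{lem_spread}, with positive probability the first part contains a set of the first family and the second part contains a set of the second. This gives two disjoint points of $V$, a contradiction.

Suppose that all kernels contain an entry $v$. Since $|V(\{v\})|\le L<|V|$, some $y\in V$ does not contain $v$. Each point containing $v$ contains one of the $n-1$ entries of $y$ in the other coordinates. So $|V(\{v\})|\le(n-1)L/n<(1-1/n)|V|$, a contradiction.

Otherwise fix a kernel $T$, and for each $v\in T$ fix a kernel $T_v$ not containing $v$. Every kernel contains one of the at most $16$ pairs $\{v,u\}$ with $v\in T$ and $u\in T_v$. Then $(1-1/n)|V|\le16L/n$, which is false for large $n$.
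\end{proof}

\subsection{Proof of the exact bound}

\begin{proof}[Proof of Theorem \ref{thm_colour}]
Choose $k_0\ge3$ so that Lemma \ref{lem_large} holds for $n>k_0$, and put $\phi(1)=1$. We use induction on $n$. It suffices to show that each non-empty colour class $V$ of $c_{[n]}$ has $|V|\le\Lambda$. For $n=1$ this is clear. For $n=2$ an intersecting set has a constant coordinate, and induction applies. So let $n\ge3$.

Let $T$ be a flat of size $t\ge1$. Delete the coordinates of $T$ from $V(T)$ and apply the inductive hypothesis. Then extend $F(T)$ one element at a time to a set of size $n-1$. This gives
\[ |V(T)|\le\lambda_{F(T)}\le\Lambda\prod_{k=n-t+1}^{n-1}\frac1{\phi(k)}. \]
If $n\le k_0$, the product is the weight $w(t)$ of Lemma \ref{lem_flats}, and that lemma gives $|V|\le\Lambda$.

If $n>k_0$, the product is at most $(n-t+1)!/n!$ for $t<n$, and at most $2/n!$ for $t=n$. Since $n!/(n-j)!\ge(n/e)^j$, Lemma \ref{lem_large} applies with $L=\Lambda$.
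\end{proof}

\subsection{Proof of the general bound}

The idea is to split an intersecting set according to the directions from a random point $Y$. If few directions are available, the split costs little entropy. It nevertheless makes the values in every coordinate more concentrated. A convex potential records this gain.

We write $h$ for the binary entropy function, with natural logarithms. We shall use the inequalities $h(p)\le p\ln(e/p)$ and $\ln(e/z)\le2/\sqrt z$ for $z>0$.

\begin{proof}[Proof of Theorem \ref{thm_general}]
We prove both parts together, with the following parameters.
\begin{itemize}
\item In case (i), $q=1$, $K=25$ and $\eta=1/100$.
\item In case (ii), $q$ is large, $K=q^{-1/40}$ and $\eta=K^3\le1/100$.
\end{itemize}
For a finite non-empty set $S$ and an entry $v$, let $p_v(S)$ be the fraction of points of $S$ containing $v$. Put $\psi_i(S)=2$ if coordinate $i$ is constant on $S$. Otherwise put $\psi_i(S)=\sum_v p_v(S)^{3/2}$, summed over the entries in coordinate $i$. Define
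\[ \sigma(S)=\ln|S|+K\sum_{i=1}^n(\psi_i(S)-2). \]
We show by induction on $n$ that good sets satisfy $\sigma(S)\le\ln\lambda_{[n]}$. This gives $|S|\le e^{2Kn}\lambda_{[n]}$, as required. The case $n=0$ is trivial.

Consider a partition of a set $V$ into parts $B$, and put $\mu(B)=|B|/|V|$. Let $H=-\sum_B\mu(B)\ln\mu(B)$ be its entropy, and let
\[ \Gamma=\sum_{i=1}^n\Bigl(\sum_B\mu(B)\psi_i(B)-\psi_i(V)\Bigr) \]
be its \emph{gain}. By convexity each coordinate contributes a non-negative amount to $\Gamma$. From the definitions,
\begin{equation}\label{eq_partition}
H=K\Gamma+\sum_B\mu(B)\bigl(\sigma(V)-\sigma(B)\bigr).
\end{equation}
Applying this to the colour classes of $c_{[n]}$ on $S$, we find a class $B$ with $\sigma(S)\le\ln m_{[n]}+\sigma(B)$. So let $V$ maximize $\sigma$ among the non-empty intersecting subsets of $S$, and suppose for a contradiction that $\sigma(V)>\ln\Lambda$.

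All the terms on the right of (\ref{eq_partition}) are now non-negative. Deleting a constant coordinate does not change $\sigma$. So by induction no coordinate is constant on $V$, and for every non-empty flat $T$ and non-empty $B\subset V(T)$,
\begin{equation}\label{eq_slack}
\sigma(V)-\sigma(B)\ge\ln\bigl(\Lambda/\lambda_{F(T)}\bigr)\ge(|T|-1)\ln q.
\end{equation}
Write $p_v=p_v(V)$ and $\mu(T)=|V(T)|/|V|$. Splitting $V$ into $V(T)$ and its complement has gain at least $\mu(T)$, since some coordinate becomes constant on $V(T)$. Hence (\ref{eq_partition}) and (\ref{eq_slack}) give
\begin{equation}\label{eq_capacity}
Kp_v\le h(p_v),\qquad \mu(T)\le e^{1-K}\lambda_{F(T)}/\Lambda
\end{equation}
for all entries $v$ and all non-empty flats $T$.

Let $X$ and $Y$ be independent uniformly random points of $V$. Put
\[ s=\sum_vp_v^{3/2},\qquad U=\{v:p_v\ge(\eta/s)^2\},\qquad
\theta=\Pr(X\cap U=Y\cap U\ne\emptyset). \]
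Then $|U|\le s^4\eta^{-3}$ and
\begin{equation}\label{eq_popular}
\Pr(X\cap Y\not\subset U)\le\sum_{v\notin U}p_v^2\le\eta.
\end{equation}

\paragraph{Step 1.} \emph{We have $\theta\le1/100$, and at most one entry has $p_v>2/3$. Moreover $s\ge e^{12}$ in case (i), and $s\ge K^{-2}$ in case (ii).}

In case (i), (\ref{eq_capacity}) gives $p_v\le e^{-24}$ for all $v$. So $\theta\le e^{-24}$, and
\[ s\ge e^{12}\sum_vp_v^2=e^{12}\,\mathbb E|X\cap Y|\ge e^{12}. \]

In case (ii), (\ref{eq_capacity}) gives $\mu(T)\le e/q$ whenever $|T|\ge2$. So at most one entry has $p_v>2/3$. Since $Kp_v\le h(1-p_v)\le2\sqrt{1-p_v}$, every entry has $1-p_v\ge K^2/16$.

Suppose that $\theta>1/100$. Then $\Pr(X\cap U=A)>1/100$ for some non-empty flat $A$, which must consist of a single entry $v$. If $X\cap U=\{v\}$ and $v\notin Y$, then $X\cap Y\not\subset U$. So (\ref{eq_popular}) gives $1-p_v\le100K^3$, a contradiction for large $q$.

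Finally, if $X\cap Y\subset U$ and neither $X$ nor $Y$ has two entries in $U$, then $X\cap U=Y\cap U\ne\emptyset$. Hence $1\le\eta+\theta+2e|U|^2/q$, and so $|U|\ge\sqrt q/3$. Thus $s^4\ge K^{-11}/3$, which gives $s\ge K^{-2}$.

\paragraph{Step 2.} Let $k_I$ be the number of $d\in D_n$ with $N(d)=I$ and $\ell_d\ge2$. Then $m_I\ge2^{k_I}$, and at most $2k_I$ directions with support $I$ occur between points of $V$. Put $k=|U|+10$. Call a pair $x,y\in V$ \emph{rich} if $x\ne y$ and $k_{\Delta(x,y)}>k$. \emph{We claim that $X,Y$ is rich with probability at most $1/20$.}

Let $x,y$ be rich, put $I=\Delta(x,y)$, and let $T$ be a flat that strictly contains $x\cap y$. Then $F(T)\subsetneq I\subsetneq[n]$, so $\lambda_{F(T)}\le\lambda_I/m_I\le2^{-k}\Lambda$. By (\ref{eq_capacity}), $\mu(T)\le e2^{-k}$. Call any flat satisfying this last inequality \emph{rare}. The probability that $X\cap U$ is rare is at most $2^{|U|}e2^{-k}<1/200$.

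If $X,Y$ is rich and $X\cap Y\subset U$, then either $X\cap U=Y\cap U=X\cap Y$, or one of $X\cap U$ and $Y\cap U$ is rare. So the probability of a rich pair is at most $\eta+\theta+1/100<1/20$.

\paragraph{Step 3.} For $y\in V$, partition $V$ according to $x\cap y$. This determines whether $x,y$ is rich. Split each class that is not rich further according to $\sgn(x-y)$. Let $H_y$ and $\Gamma_y$ be the entropy and the gain of the resulting partition.

Each class splits into at most $2k$ parts, so subadditivity of entropy gives
\[ H_y\le\sum_{v\in y}h(p_v)+\ln(2k). \]
By (\ref{eq_slack}), the sum in (\ref{eq_partition}) is at least $(\sum_{v\in y}p_v-1)\ln q$. Averaging over $y$, we obtain
\begin{equation}\label{eq_cost}
K\,\mathbb E\Gamma_Y\le\sum_vp_v^2\ln\frac{e}{p_vq}+\ln(2kq)\le\frac{2s}{\sqrt q}+\ln(2kq).
\end{equation}

We now bound the gain from below. Fix an entry $v=(i,a)$ with $0<p_v\le2/3$. Let $z(y)$ be the total measure of the parts in which $v$ occurs. By convexity,
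\[ \sum_B\mu(B)\,p_v(B)^{3/2}\ge p_v^{3/2}z(y)^{-1/2}. \]
If $x$ lies in one of these parts, then either $x,y$ is rich or $\sgn(x_i-y_i)=\sgn(a-y_i)$.

Put $\alpha=\Pr(X_i<a)$ and $\beta=\Pr(X_i>a)$. The signs of $X_i-Y_i$ and $a-Y_i$ differ on each of the disjoint events $X_i\le Y_i<a$, $a<Y_i\le X_i$ and $Y_i=a\ne X_i$. These have total probability at least
\[ \frac{\alpha^2+\beta^2}{2}+p_v(1-p_v)\ge\frac{(1-p_v)(1+3p_v)}4\ge\frac14. \]
By Step 2, $\mathbb Ez(Y)\le3/4+1/20=4/5$. Jensen's inequality now gives $\mathbb E[z(Y)^{-1/2}]\ge\sqrt{5/4}>11/10$.

At most one entry has $p_v>2/3$, and its contribution to the gain is non-negative. Summing over the other entries gives $\mathbb E\Gamma_Y\ge(s-1)/10$. Together with (\ref{eq_cost}), this yields
\[ \frac{K(s-1)}{10}\le\frac{2s}{\sqrt q}+\ln\bigl(2q(s^4\eta^{-3}+10)\bigr). \]
In case (i) this reads $\frac52(s-1)\le2s+\ln(2\cdot10^6s^4+20)$, which is false for $s\ge e^{12}$.

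In case (ii) we have $2s/\sqrt q=2K^{20}s$. The logarithm is $O(\ln s)$, because $s\ge K^{-2}=q^{1/20}$. Hence $\sqrt s\le Ks=O(\ln s)$, which is false for large $q$. This contradiction completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_seq}]
Record the position of each term in a new first coordinate. The sequences counted by $M^*$ then correspond to the good sets in $\real^{n+1}$ for the lengths $\ell_{(1,d)}=\ell_d$ and $\ell_{(0,d)}=1$. For these lengths the product construction has size $\lambda^*_{[n]}$, since it is optimal to add the new coordinate to the chain first. Lemma \ref{lem_product} and Theorem \ref{thm_general} give the two inequalities.

For the last statement, note that each point occurs at most $\ell_0$ times. Let $c_I(x)$ list, for each $d$ with $N(d)=I$, the length of the longest subsequence in direction $d$ that ends at the first occurrence of $x$. This shows that the set of distinct terms is $(m_I^*)$-colourable. Now apply Theorem \ref{thm_colour}.
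\end{proof}

\section{Pillage games}\label{sec_pillage}

In Jordan's model \cite{Jordan}, an \emph{allocation} is a point $x\in\real^n$ with non-negative coordinates summing to $1$. A \emph{power function} assigns a real number $\pi(C,x)$ to each $C\subset[n]$ and each allocation $x$. It satisfies three axioms.
\begin{enumerate}
\item[(p.1)] It is non-decreasing in $C$ under inclusion.
\item[(p.2)] If $y_i\ge x_i$ for all $i\in C$, then $\pi(C,y)\ge\pi(C,x)$.
\item[(p.3)] If $C\ne\emptyset$ and $y_i>x_i$ for all $i\in C$, then $\pi(C,y)>\pi(C,x)$.
\end{enumerate}
We say that $y$ \emph{dominates} $x$ if $\pi(W,x)>\pi(L,x)$, where $W=\{i:y_i>x_i\}$ and $L=\{i:y_i<x_i\}$. A set of allocations is \emph{internally stable} if none of its points dominates another. Every stable set has this property.

Jordan showed that stable sets are finite, Kerber and Rowat \cite{KR} bounded their size by a Ramsey number, and Saxton \cite[Theorem 20]{Saxton} proved the bound $3^{2^n-1}$. Saxton also constructed internally stable sets $S$ with $\log|S|=\Omega(2^n/\sqrt n)$, for a power function defined only at the points of $S$ \cite[Theorem 22]{Saxton}. Our proof uses only these values of $\pi$, so in that setting his construction has the right order in the exponent.

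\begin{theorem}
Let $t_k$ be the number of up-sets in $\mathcal P[k]$. Every internally stable set $S$ for $n$ players has $|S|\le t_2t_3\cdots t_n$. In particular,
\[ \log_2|S|\le(2+o(1))\binom{n}{\lfloor n/2\rfloor}=O(2^n/\sqrt n). \]
\end{theorem}

\begin{proof}
We may assume that $S$ is finite. No two allocations differ in exactly one coordinate, so we can take $m_I=1$ when $|I|=1$. For $|I|\ge2$, colour $x$ with
\[ c_I(x)=\{C\subset I:\pi(C,x)>\pi(I\setminus C,x)\}. \]
By (p.1) this is an up-set, so at most $m_I=t_{|I|}$ colours are used.

Suppose that $\Delta(x,y)=I$ and $c_I(x)=c_I(y)$, and define $W$ and $L$ as above. These sets are non-empty and partition $I$. Internal stability gives $W\notin c_I(x)$ and $L\notin c_I(y)$, so neither set belongs to the common colour. By (p.3),
\[ \pi(W,y)\le\pi(L,y)<\pi(L,x)\le\pi(W,x)<\pi(W,y), \]
a contradiction. So $S$ is $(m_I)$-colourable. Since $t_k\ge k+2$, Theorem \ref{thm_colour} gives the first bound.

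Kleitman \cite{Kleitman} proved that $\log_2t_k=(1+o(1))\binom{k}{\lfloor k/2\rfloor}$. The ratio of consecutive central binomial coefficients tends to $2$, and the second bound follows.
\end{proof}

\end{document}
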